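\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Aut}{{\rm Aut}}

\begin{document}

\title{Zariski dense groups with all primitive elements unipotent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
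Platonov and Potapchik asked whether a linear representation of a free group
that sends every primitive element to a unipotent matrix must have unipotent
image. We show that the answer is no for the free group of rank two. Using the
symmetries of a tetrahedron of subspaces, we construct an explicit
counterexample whose image is discrete and Zariski dense in $\SL(9,\C)$. We then
prove that there are counterexamples that are Zariski dense in simple algebraic
groups of arbitrarily large dimension.
\end{abstract}

\section{Introduction}

An element of the free group $F_n$ is \textit{primitive} if it belongs to a free
basis. This paper is about representations $\rho:F_n\longrightarrow\GL(d,\C)$
under which every primitive element becomes unipotent. Following Gelander
\cite{Ge}, we call them \textit{primitive-unipotent}. The obvious examples are
the \textit{unipotent} representations, whose image is conjugate to a group of
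upper triangular matrices with ones on the diagonal. By Kolchin's theorem, these
are the representations under which all elements of $F_n$ become unipotent. In
2001, Platonov and Potapchik \cite{PP} asked whether there are any other
examples. We will show that there are when $n=2$.

Let us first recall what is known. The question arose in the study of linear
representations of $\Aut(F_n)$. It is discussed in Section 7 of \cite{Ge}, and it
appears, for any number of generators, as Conjectures 1 and 2 of Mishra
\cite{Mi}. Platonov and Potapchik found two unipotent $4\times4$ matrices $x$ and
$y$ that generate a non-unipotent group although every $x^ky$ is unipotent. As
far as we know, all previous results on the full set of primitive elements go in
the positive direction. For $F_2=\la a,b\ra$, Tavgen', Junhua and Chunyan
\cite{TJC} proved that $\rho$ is unipotent if $(\rho(g)-I)^5=0$ for all primitive
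$g$ and, in addition, $(\rho(a)-I)^2=(\rho(b)-I)^3=0$. Avni and Gelander
\cite[Section 4.2]{AG} have recently announced that a primitive-unipotent
representation of $F_2$ is unipotent if $(\rho(g)-I)^2$ has rank at most one for
every primitive $g$, or if $\rho(g)-I$ has rank at most two for some primitive
$g$. They have further criteria for $n\ge3$, where Gelander conjectures that the
answer is positive \cite[Conjecture 7.1]{Ge}. Our results concern rank two. They
do not decide that conjecture, but they show that its hypothesis $n\ge3$ cannot
be removed.

Our construction resembles one of Parker and Will \cite{PW}, and uses their
commutator formula. They construct
representations of $F_2$ in ${\rm SU}(2,1)$ for which $a$, $b$, $ab$, $ab^{-1}$,
$ab^2$, $a^2b$ and $[a,b]$ are all parabolic. To do so, they take an ideal
tetrahedron and two maps of order three, each of which rotates one of its faces,
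and they find $F_2$ with index three in $\Z_3*\Z_3$. The resulting three-fold
symmetry makes several words conjugate, so that one equation makes all of them
parabolic. The first six words in their list are primitive. Our groups also have a four-fold
symmetry, which permutes the vertices of a tetrahedron cyclically. The two
symmetries together make \textit{all} primitive elements conjugate (Proposition
\ref{prop-symmetric}).

In our setting, the four vertices are four subspaces,
and the eigenvalues attached to them are matrices. The construction then reduces
to a few identities between three matrices (Proposition \ref{prop-construction}),
and we solve these with matrices of size three. The group obtained is not
unipotent because the commutator acts on one vertex by a non-trivial cube root of
unity. This already answers the question (Theorem \ref{thm-counterexample}), by a
proof that can be checked by hand. A closer study of the group gives our main
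result (Theorem \ref{thm-main}). Throughout the paper, $\omega=e^{2\pi i/3}$ and
$[a,b]=aba^{-1}b^{-1}$.

\begin{theorem*}
There is a representation $\rho:F_2\longrightarrow\SL(9,\Z[\omega])$ that sends
every primitive element to a unipotent matrix with Jordan blocks of sizes $5$,
$3$ and $1$, and for which the only eigenvalue of $\rho([a,b])$ is
$\overline\omega$. Its image is discrete and Zariski dense in $\SL(9,\C)$.
\end{theorem*}

In particular, the two conjectures in \cite{Mi} are false, and the additional
hypothesis in \cite{TJC} cannot be dropped. One might hope that $\SL(9,\C)$ is
one of finitely many exceptions. We show that it is not, by proving that
convolution of local systems on a punctured torus preserves the property of being
primitive-unipotent. This leads to the following (Theorem \ref{thm-large}):

\begin{theorem*}
There are simple complex algebraic groups $G$ of arbitrarily large dimension that
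admit a homomorphism $F_2\longrightarrow G$ with Zariski dense image under which
every primitive element is unipotent.
\end{theorem*}

Several other earlier ideas are involved. Dyer, Formanek and Grossman \cite{DFG}
showed that the braid group $B_4$, modulo its centre, has index two in
$\Aut(F_2)$, so that representations of $B_4$ give very symmetric representations
of $F_2$. Symmetric representations were used by Bou-Rabee and Hooper \cite{BH}
to study groups whose primitive elements have finite order, and by Chen, Lubotzky
and Tiep \cite{CLT} to find characteristic simple quotients of $F_2$; see also
Koberda and Santharoubane \cite{KS} for surface groups. Our nine dimensional
example extends to a representation of the cubic Hecke algebra of $B_4$ with three
equal parameters. Nine dimensional representations of cubic Hecke algebras are
well known \cite{BM,MW,MaW}, and we claim no novelty for the braid group
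representation itself. What is new is its relevance to the question of Platonov
and Potapchik. Finally, the use of convolution to produce local systems comes from
Katz \cite{Ka}; for abelian varieties see Kr\"amer and Weissauer \cite{KW}.

We do not know whether nine is the smallest dimension of a counterexample, nor
whether a primitive-unipotent representation of $F_2$ can be faithful.

\section{Symmetries of two-generator groups}

All vector spaces are complex and finite dimensional. For a representation $\rho$
of $F_2=\la a,b\ra$ we write $A=\rho(a)$ and $B=\rho(b)$.

\subsection{Primitive elements of $F_2$.}

A theorem of Nielsen states that the natural map
$\Aut(F_2)\longrightarrow\GL(2,\Z)$ is onto and that its kernel is the group of
inner automorphisms (see Section I.4 of \cite{LS}). We denote the preimage of
$\SL(2,\Z)$ by $\Aut^+(F_2)$. This subgroup is transitive on primitive elements,
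because the automorphism $(a,b)\longmapsto(a,b^{-1})$ fixes $a$ and has
determinant $-1$.

\begin{lemma}\label{lem-nielsen}
Let $\rho:F_2\longrightarrow\GL(V)$ be a representation. Suppose that the pair
$(A,B)$ is conjugate in $\GL(V)$ both to $\bigl(B,(BA)^{-1}\bigr)$ and to
$(B,A^{-1})$. Then the image of every primitive element is conjugate to $A$.
\end{lemma}

\begin{proof}
The automorphisms $\varphi$ such that $\rho\circ\varphi$ is conjugate to $\rho$
form a subgroup of $\Aut(F_2)$ containing the inner automorphisms. By hypothesis,
its image in $\GL(2,\Z)$ contains
$$
\begin{bmatrix}0&-1\\1&-1\end{bmatrix}\quad\mbox{and}\quad
\begin{bmatrix}0&-1\\1&0\end{bmatrix}.
$$
These matrices generate $\SL(2,\Z)$, so the subgroup contains $\Aut^+(F_2)$.
\end{proof}

\subsection{Three-fold and four-fold symmetries.}

\begin{definition}\label{def-symmetric}
Let $P$ and $K$ be in $\GL(V)$, and write $P_1=P$, $P_2=KPK^{-1}$ and
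$P_3=K^2PK^{-2}$. We call $(P,K)$ a \textit{symmetric pair} with
\textit{constant} $\zeta\in\C^*$ if
$$
K^4=(KP)^3=\zeta I\quad\mbox{and}\quad P_1P_3=P_3P_1.
$$
We then set $J_1=KP_1$ and $J_2=KP_3$. The \textit{associated representation} of
$F_2$ is defined by
$$
A=J_2^{-1}J_1=P_3^{-1}P_1,\qquad B=J_1J_2^{-1}.
$$
\end{definition}

Since $J_2=K^2J_1K^{-2}$, we have $J_1^3=J_2^3=\zeta I$. Up to scalars and the
names of the generators, this decomposition of $A$ and $B$ and formula
\eqref{eq-comm} below are those of Section 4.1 of \cite{PW}. The additional
ingredient is $K$.

\begin{proposition}\label{prop-symmetric}
Let $(P,K)$ be a symmetric pair with constant $\zeta$, and let $\rho$ be the
associated representation.
\begin{enumerate}
\item The image of every primitive element is conjugate to $A$.
\item If $P$ is unipotent, then $\rho$ is primitive-unipotent.
\item The commutator is given by
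\begin{equation}\label{eq-comm}
[A,B]=\zeta^2(J_1J_2)^{-3}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We have $J_1AJ_1^{-1}=B$. Using $J_i^2=\zeta J_i^{-1}$, we also have
$$
J_1BJ_1^{-1}=\zeta J_1^{-1}J_2^{-1}J_1^{-1}=J_1^{-1}J_2^2J_1^{-1}=(BA)^{-1}.
$$
As $P_1$ and $P_3$ commute, $KAK^{-1}=KP_1P_3^{-1}K^{-1}=B$. As $K^4$ is scalar,
conjugation by $K^2$ exchanges $P_1$ and $P_3$, and so
$KBK^{-1}=K^2AK^{-2}=A^{-1}$. The first part now follows from Lemma
\ref{lem-nielsen}. If $P$ is unipotent, then $A$ is a product of two commuting
unipotent maps, which gives the second part. Finally,
$$
[A,B]=J_2^{-1}J_1^2J_2^{-1}J_1^{-1}J_2^2J_1^{-1}
=\zeta^2(J_2^{-1}J_1^{-1})^3.
$$
\end{proof}

\section{Constructing symmetric groups from tetrahedra}

Our task is now to find a symmetric pair for which $P$ is unipotent and the right
hand side of \eqref{eq-comm} is not.

\subsection{Tetrahedra of subspaces.}

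\begin{definition}\label{def-admissible}
Let $W$ be a vector space and let $S$, $T$ and $Y$ be in $\GL(W)$. Write $s=S-I$
and $y=Y-I$. We say that $(S,T,Y)$ is an \textit{admissible triple} with
\textit{multiplier} $\lambda\in\C^*$ if
$$
STS=TST,\qquad (STY)^2=\lambda^2I,\qquad s^3=0,\qquad s^2+sy+y^2=0.
$$
\end{definition}

We fix such a triple and set
$$
M=-\lambda^{-1}STY,\qquad N=\lambda(ST)^{-1}.
$$

\begin{lemma}\label{lem-identities}
The following identities hold.
\begin{enumerate}
\item $M^2=I$, $NM=-Y$ and $NST=TNS=STN=\lambda I$.
\item $NT=SN$ and $MTM=Y^{-1}SY$.
\item $y^3=0$.
\item $M(S^2+SY-YS)=TMS$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is immediate from the definitions. The relation $T(ST)=(ST)S$
gives $NT=SN$, and also
$$
MTM=M^{-1}TM=Y^{-1}(ST)^{-1}T(ST)Y=Y^{-1}SY.
$$
The third part follows from
$$
s^3-y^3=s(s^2+sy+y^2)-(s^2+sy+y^2)y=0.
$$
For the last part, let $C=SY-YS=sy-ys$. Then
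$$
CS-YC=Cs-yC=(sy+y^2)s-y(s^2+sy)=-s^3+y^3=0.
$$
Hence $Y(S^2+C)=YS^2+CS=SYS$, that is $S^2+C=Y^{-1}SYS=MTMS$.
\end{proof}

Let $V$ be the quotient of $W^4$ by the subspace
$\{(w,Mw,w,Mw)\,:\,w\in W\}$. We number the four factors by $0,1,2,3$, read modulo
$4$. We write $[w]_i$ for the class of the vector with entry $w$ in position $i$
and zeros elsewhere. Because $M^2=I$, we have
\begin{equation}\label{eq-relation}
[w]_i+[Mw]_{i+1}+[w]_{i+2}+[Mw]_{i+3}=0\quad\mbox{for all $i$ and all $w\in W$.}
\end{equation}
The four subspaces $V_i=\{[w]_i\,:\,w\in W\}$ are the \textit{vertices} of our
tetrahedron. A non-zero vector $(w,Mw,w,Mw)$ has no zero entry. Therefore each
vertex is a copy of $W$, and $V$ is the direct sum of any three vertices.

\subsection{Mappings of vertices.}

The relations \eqref{eq-relation} are preserved by a shift of the indices, so we
may define $K\in\GL(V)$ by
$$
K[w]_i=\lambda[w]_{i+1}.
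$$
We define $P$ by asking that it preserve two vertices and send a third one to the
fourth:
\begin{equation}\label{eq-P}
P[w]_3=[Tw]_3,\qquad P[w]_0=[Sw]_0,\qquad P[w]_1=[Nw]_2.
\end{equation}
Since $[w]_2=-[Mw]_3-[w]_0-[Mw]_1$ and $NM=-Y$, it follows that
\begin{equation}\label{eq-P-last}
P[w]_2=-[TMw]_3-[Sw]_0+[Yw]_2.
\end{equation}
The formulae for $P_2$ and $P_3$ are obtained by adding $1$ and $2$ respectively
to all the indices in \eqref{eq-P} and \eqref{eq-P-last}. With respect to the
decomposition $V=V_3\oplus V_0\oplus V_2$, we have
\begin{equation}\label{eq-blocks}
P=\begin{bmatrix}T&0&-TM\\0&S&-S\\0&0&Y\end{bmatrix},\qquad
K=\lambda\begin{bmatrix}0&-I&I\\I&-M&0\\0&-M&0\end{bmatrix}.
\end{equation}

\begin{proposition}\label{prop-construction}
Let $(S,T,Y)$ be an admissible triple with multiplier $\lambda$. Then:
\begin{enumerate}
\item $(P,K)$ is a symmetric pair with constant $\lambda^4$.
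\item $(P-I)^3=0$.
\item The commutator $[A,B]$ sends $[w]_3$ to $\lambda^{-4}[(ST)^6w]_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Lemma \ref{lem-identities} throughout.

1. Clearly $K^4=\lambda^4I$. The map $J_1=KP$ rotates the face $(V_0,V_1,V_3)$:
\begin{equation}\label{eq-J1}
J_1[w]_0=\lambda[Sw]_1,\qquad J_1[w]_1=\lambda[Nw]_3,\qquad
J_1[w]_3=\lambda[Tw]_0.
\end{equation}
As $TNS=STN=NST=\lambda I$, we get $J_1^3=\lambda^4I$.

We check that $P_1$ and $P_3$ commute on each of $V_1$, $V_3$ and $V_0$. On the
first two,
\begin{eqnarray*}
P_1P_3[w]_1&=&[NTw]_2\ =\ [SNw]_2\ =\ P_3P_1[w]_1,\\
P_1P_3[w]_3&=&[SNw]_0\ =\ [NTw]_0\ =\ P_3P_1[w]_3.
\end{eqnarray*}
On $V_0$ we have $P_3[w]_0=-[TMw]_1-[Sw]_2+[Yw]_0$. Since $NTM=SNM=-SY$, this
gives
\begin{eqnarray*}
P_1P_3[w]_0&=&[(S^2+SY)w]_0+[(SY-YS)w]_2+[TMSw]_3,\\
P_3P_1[w]_0&=&[YSw]_0-[TMSw]_1-[S^2w]_2.
\end{eqnarray*}
Put $w'=(S^2+SY-YS)w$, so that $TMSw=Mw'$. The difference of the two lines is
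$[w']_0+[Mw']_1+[w']_2+[Mw']_3$, which vanishes by \eqref{eq-relation}.

2. Let $t=T-I$. Then $MtM=Y^{-1}sY$, so $t^3=s^3=y^3=0$. By \eqref{eq-blocks},
the only blocks of $(P-I)^3$ left to examine are the top two in the last column.
One of them is $-S(s^2+sy+y^2)=0$. The other is
$$
-T(t^2M+tMy+My^2)=-TMY^{-1}(s^2+sy+y^2)Y=0.
$$

3. Adding $2$ to the indices in \eqref{eq-J1}, we see that $J_2$ rotates the face
$(V_2,V_3,V_1)$ and that $J_2[w]_3=\lambda[Nw]_1$. Hence
$$
J_1J_2[w]_3=\lambda^2[N^2w]_3=\lambda^4[(ST)^{-2}w]_3.
$$
We conclude by using \eqref{eq-comm} with $\zeta=\lambda^4$.
\end{proof}

\subsection{A specific triple.}\label{section-triple}

Take $W=\C^3$ and
$$
S=\begin{bmatrix}1&1&1\\0&1&2\\0&0&1\end{bmatrix},\quad
T=\begin{bmatrix}1&0&0\\-2&1&0\\1&-1&1\end{bmatrix},\quad
Y=\frac12\begin{bmatrix}
3+2\omega&-\omega&-3-\omega\\
3&-\omega&-3+\omega\\
-3-6\omega&3\omega&3-\omega\end{bmatrix}.
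$$

\begin{lemma}\label{lem-triple}
This triple is admissible with multiplier $\omega$. Moreover $(ST)^3=I$ and
$y^2s^2\neq0$.
\end{lemma}

\begin{proof}
First,
$$
ST=\begin{bmatrix}0&0&1\\0&-1&2\\1&-1&1\end{bmatrix},\qquad
STS=TST=\begin{bmatrix}0&0&1\\0&-1&0\\1&0&0\end{bmatrix},
$$
and so $(ST)^3=(STS)^2=I$. Next,
$$
STY=-\omega I+\frac12uf,\quad\mbox{where}\quad
u=\begin{bmatrix}1\\3\\1\end{bmatrix},\quad
f=\begin{bmatrix}-3-4\omega&3\omega&3-\omega\end{bmatrix}.
$$
Since $fu=4\omega$, we obtain $(STY)^2=\omega^2I$. It is clear that $s^3=0$.
Finally, using $\omega^2=-1-\omega$, we find
$$
s^2=\begin{bmatrix}0&0&2\\0&0&0\\0&0&0\end{bmatrix},\qquad
sy=\begin{bmatrix}-3\omega&-1+\omega&-1\\-3-6\omega&3\omega&1-\omega\\0&0&0
\end{bmatrix},
$$
$$
y^2=\begin{bmatrix}3\omega&1-\omega&-1\\3+6\omega&-3\omega&-1+\omega\\0&0&0
\end{bmatrix}.
$$
These three matrices add up to zero. The first column of $y^2$ is non-zero, so
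$y^2s^2\neq0$.
\end{proof}

From now on $(P,K)$ is the symmetric pair given by this triple, and $\rho$ is the
associated representation. The constant of the pair is $\omega^4=\omega$, and $V$
has dimension nine.

\begin{theorem}\label{thm-counterexample}
The representation $\rho:F_2\longrightarrow\SL(9,\C)$ is primitive-unipotent but
not unipotent.
\end{theorem}

\begin{proof}
It is primitive-unipotent by Propositions \ref{prop-construction} and
\ref{prop-symmetric}; in particular $A$ and $B$ have determinant one. By part 3
of Proposition \ref{prop-construction}, the commutator $[A,B]$ acts on $V_3$ as
multiplication by $\overline\omega$.
\end{proof}

\section{The nine dimensional group}

In this section we determine the Jordan form of the primitive elements, the
spectrum of the commutator and the Zariski closure of $\rho(F_2)$. We then show
that the group is discrete.

\subsection{Primitive elements and the commutator.}

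\begin{proposition}\label{prop-jordan}
The image of every primitive element has Jordan blocks of sizes $5$, $3$ and $1$.
\end{proposition}

\begin{proof}
It suffices to consider $A$. Letting $x_1$ and $x_3$ act as $P_1-I$ and $P_3-I$
makes $V$ a module over $\Lambda=\C[x_1,x_3]/(x_1^3,x_3^3)$. The map $P_3$
preserves $V_1\oplus V_2$ and acts as $Y$ on the quotient, identified with $V_0$.
Therefore
$$
x_3^2x_1^2[w]_0\equiv[y^2s^2w]_0\pmod{V_1\oplus V_2}.
$$
By Lemma \ref{lem-triple}, there is a vector $v$ with $x_1^2x_3^2v\neq0$. Every
non-zero ideal of $\Lambda$ contains $x_1^2x_3^2$, so $v$ has zero annihilator.
As $\Lambda$ and $V$ both have dimension nine, $V$ is isomorphic to $\Lambda$.
Thus $A=P_1P_3^{-1}$ is the tensor product of two unipotent Jordan blocks of size
three, and the Clebsch--Gordan formula gives the result.
\end{proof}

To study the commutator, we use braid relations.

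\begin{lemma}\label{lem-braid}
We have $P_1P_2P_3=K$, $P_1P_2P_1=P_2P_1P_2$ and $P_2P_3P_2=P_3P_2P_3$. Moreover
\begin{equation}\label{eq-comm-braid}
[A,B]=\overline\omega\,K^{-1}(P_1P_2)^6K.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-P}, the map $P_1P_2P_3$ sends $[w]_1$, $[w]_2$ and $[w]_3$ to
$[NSTw]_2$, $[TNSw]_3$ and $[STNw]_0$ respectively. It is therefore equal to $K$.
Since $P_1$ and $P_3$ commute, the identity $KP_1=P_2K$ becomes
$P_1P_2P_1=P_2P_1P_2$. Conjugating by $K$ gives the other braid relation.
Finally, $P_1P_2=KP_3^{-1}=KJ_2^{-1}K$ and $J_1=K^2J_2K^{-2}$, so that
$$
J_1J_2=K^3(P_1P_2)^{-2}K=\omega K^{-1}(P_1P_2)^{-2}K.
$$
Substituting this in \eqref{eq-comm} gives \eqref{eq-comm-braid}.
\end{proof}

We will need Scott's inequality \cite{Sc} for the conjugation action on matrices.
It says that if three elements of $\GL(d,\C)$ have product $I$ and generate an
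irreducible group, then the dimensions of their centralisers add up to at most
$d^2+2$.

\begin{proposition}\label{prop-commutator}
The only eigenvalue of $[A,B]$ is $\overline\omega$.
\end{proposition}

\begin{proof}
Consider a composition factor of $V$ under $\la P_1,P_2\ra$, of dimension $d$.
Let $H$ and $D$ be the maps induced on it by $P_1P_2$ and $P_1P_2P_1$. They
generate an irreducible group. By the braid relation $H^3=D^2$, so this map is a
scalar $\mu$. In view of \eqref{eq-comm-braid}, we must show that $\mu^2=1$.

The maps $H$ and $D$ are diagonalisable, with at most three and two distinct
eigenvalues respectively. The map $H^{-1}D$ is induced by $P_1$, so it is
unipotent with Jordan blocks of size at most three. The centralisers of $H$,
$H^{-1}D$ and $D^{-1}$ thus have dimensions at least $d^2/3$, $d^2/3$ and $d^2/2$.
Scott's inequality gives $7d^2/6\le d^2+2$, and hence $d\le3$.

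Since $\det H=1$, we have $\mu^d=1$, which settles the cases $d\le2$. If $d=3$,
then $D$ has an eigenspace of dimension at least two. As $H$ and $D$ have no
common eigenvector, $H$ has no repeated eigenvalue. Its eigenvalues are then the
three cube roots of $\mu$, and $\mu=\det H=1$.
\end{proof}

\begin{remark}
Lemma \ref{lem-braid} shows that $P_1$, $P_2$ and $P_3$ define a representation
of $B_4$ whose generators satisfy a cubic equation. This explains where the
example comes from. The cubic Hecke algebra of $B_4$ with generic eigenvalues
$u_1$, $u_2$, $u_3$ has two irreducible representations of dimension nine
\cite{BM,MW,MaW}, in which the generator of the centre of $B_4$ acts by
$\omega^{\pm1}(u_1u_2u_3)^4$. The cube root of unity survives when all the $u_i$
become equal to $1$.
\end{remark}

\subsection{Ruling out proper algebraic subgroups.}

\begin{lemma}\label{lem-semisimple}
The Zariski closure of the image of an irreducible primitive-unipotent
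representation is connected and semisimple.
\end{lemma}

\begin{proof}
The Zariski closure of a unipotent cyclic group is connected, so the identity
component contains the images of the generators. A connected irreducible group is
reductive, and its centre consists of scalars. Here these scalars have determinant
one, so the centre is finite.
\end{proof}

\begin{lemma}\label{lem-three}
Let $A'$ and $B'$ be unipotent elements of $\SL(3,\C)$. Suppose that $A'B'^k$ has
a single eigenvalue for each $k\in\Z$, and that $[A',B']$ has a single eigenvalue
$\nu$. Then $\nu=1$.
\end{lemma}

\begin{proof}
The trace of $A'B'^k$ is a polynomial in $k$ with values in
$\{3,3\omega,3\overline\omega\}$. It is therefore always equal to $\tr A'=3$, and
so $A'B'$ and $A'B'^{-1}$ are unipotent. Now, on $\SL(3,\C)\times\SL(3,\C)$, the
function $\tr[A',B']+\tr[A',B']^{-1}$ is a polynomial in the traces of $A'$, $B'$,
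$A'B'$, $A'B'^{-1}$ and their inverses (see Lawton \cite{La}). These eight traces
take the same values as for the pair $(I,I)$. Hence $3\nu+3\nu^{-1}=6$.
\end{proof}

\begin{proposition}\label{prop-dense}
The group $\rho(F_2)$ is Zariski dense in $\SL(9,\C)$.
\end{proposition}

\begin{proof}
On each composition factor of $\rho$, the commutator has determinant one and its
only eigenvalue is $\overline\omega$. The dimension of the factor is thus a
multiple of three. If $\rho$ were reducible it would have a factor of dimension
three, contrary to Lemma \ref{lem-three}. So $\rho$ is irreducible, and its
Zariski closure $G$ is connected and semisimple.

Suppose that the Lie algebra of $G$ is not simple. Then $V=V'\otimes V''$, where
both factors have dimension three, and $G$ lies in the image of
$\SL(V')\times\SL(V'')$. If a tensor product of invertible matrices has a single
eigenvalue, then so does each factor. After rescaling by cube roots of unity, we
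may therefore write $A=A'\otimes A''$ and $B=B'\otimes B''$ with all four factors
unipotent. For the same reason, Lemma \ref{lem-three} applies to both $(A',B')$
and $(A'',B'')$. It shows that $[A,B]$ is unipotent, a contradiction.

The simple Lie algebras with an irreducible representation of dimension nine are
$\mathfrak{sl}_2$, $\mathfrak{so}_9$ and $\mathfrak{sl}_9$. In the first two
cases this representation is self-dual, so the spectrum of each element of $G$
would be invariant under inversion. This fails for $[A,B]$.
\end{proof}

\subsection{Discreteness.}

The matrix $Y$ has denominators, but they can be removed from $A$ and $B$ by a
change of basis. We use the following result of Brou\'e and Malle \cite{BM}, of
which Marin gives a complete proof \cite[Theorem 1.2]{Ma}. Over the ring
$\Z[\alpha,\beta,\gamma,\gamma^{-1}]$, the quotient of the group algebra of $B_4$
by the relations $\sigma_i^3=\alpha\sigma_i^2+\beta\sigma_i+\gamma$ on the
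standard generators is a free module of rank $648$.

\begin{theorem}\label{thm-main}
In a suitable basis, $\rho$ takes its values in $\SL(9,\Z[\omega])$. It has the
following properties:
\begin{itemize}
\item the image of every primitive element is unipotent, with Jordan blocks of
sizes $5$, $3$ and $1$;
\item the only eigenvalue of $\rho([a,b])$ is $\overline\omega$;
\item $\rho(F_2)$ is discrete and Zariski dense in $\SL(9,\C)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let ${\mathcal O}$ be the ring generated by $\omega I$ and the maps
$P_1^{\pm1}$, $P_2^{\pm1}$, $P_3^{\pm1}$. It contains $K^{\pm1}$, and hence
$\rho(F_2)$. The $P_i$ satisfy the relations of $B_4$ and $(P_i-I)^3=0$. The
result just quoted, with $(\alpha,\beta,\gamma)=(3,-3,1)$, shows that
${\mathcal O}$ is a finitely generated $\Z[\omega]$-module. In the basis used in
\eqref{eq-blocks}, its elements have entries in $\Q(\omega)$. Thus
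${\mathcal O}\cdot\Z[\omega]^9$ is a finitely generated $\Z[\omega]$-submodule of
$\Q(\omega)^9$ which spans it and is invariant under $\rho(F_2)$. It is free of
rank nine because $\Z[\omega]$ is a principal ideal domain. This gives the
required basis. Discreteness follows, as $\Z[\omega]$ is discrete in $\C$. The
other statements are Theorem \ref{thm-counterexample} and Propositions
\ref{prop-jordan}, \ref{prop-commutator} and \ref{prop-dense}.
\end{proof}

An essential simple closed curve on a once-punctured torus represents either a
primitive element or a conjugate of $[a,b]^{\pm1}$. Dividing by the centre of
$\SL(9,\C)$, we obtain:

\begin{corollary}
The fundamental group of the once-punctured torus has a representation in
${\rm PGL}(9,\C)$, with discrete and Zariski dense image, under which every simple
closed curve is unipotent.
\end{corollary}

\begin{remark}
Restriction of scalars turns $\rho$ into a counterexample in $\SL(18,\Z)$.
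Reduction of coefficients gives a nine dimensional counterexample over every field
that contains a primitive cube root of unity.
\end{remark}

\section{Simple groups of large dimension}

We now produce infinitely many examples from the first one. The plan is to
construct irreducible primitive-unipotent representations in which the commutator
moves a smaller and smaller proportion of the space. This will force the simple
factors of the Zariski closure to grow.

\subsection{Convolution on the torus.}

Let $E=\C/(\Z+i\Z)$ and $E^\circ=E\setminus\{0\}$, and let
$j:E^\circ\longrightarrow E$ be the inclusion. We identify $F_2$ with
$\pi_1(E^\circ)$ using a horizontal and a vertical loop, and we identify
representations of $F_2$ with local systems on $E^\circ$. A loop around the
puncture represents a conjugate of $[a,b]^{\pm1}$. The group $\SL(2,\Z)$ acts on
$E^\circ$ and preserves the family of simple closed Euclidean geodesics that avoid
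$0$. By Nielsen's theorem, these geodesics represent exactly the conjugacy classes
of primitive elements.

For a local system $U$ on $E^\circ$, let $d(U)$ be its rank, and let $e(U)$ be the
rank of $c-I$, where $c$ is the monodromy of $[a,b]$. Both numbers are additive
under direct sums. The stalk of the sheaf $j_*U$ at $0$ has dimension $d(U)-e(U)$
and $\chi(E^\circ)=-1$, so $\chi(E,j_*U)=-e(U)$. The spaces $H^0(E,j_*U)$ and
$H^2(E,j_*U)$ are the invariants and the coinvariants of the monodromy. Hence, if
$U$ is semisimple with no trivial summand, then
\begin{equation}\label{eq-cohomology}
H^0(E,j_*U)=H^2(E,j_*U)=0,\qquad\dim H^1(E,j_*U)=e(U).
\end{equation}

\begin{definition}
Let $m:E\times E\longrightarrow E$ be the addition map and let $\F=j_*U$. We
denote by $U*U$ the restriction to $E^\circ$ of the sheaf
$R^1m_*(\F\boxtimes\F)$.
\end{definition}

Over $E^\circ$, the curves $\{0\}\times E$ and $E\times\{0\}$ are disjoint sections
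of the fibration $m$. So all the sheaves $R^km_*(\F\boxtimes\F)$ are local systems
on $E^\circ$.

\begin{proposition}\label{prop-convolution}
If $U$ is primitive-unipotent, then so is $U*U$.
\end{proposition}

\begin{proof}
Let $\ell\subset E^\circ$ be a simple closed geodesic, and let $\ell_0$ be the
parallel geodesic through $0$. Thus $\ell_0$ is a subgroup of $E$ and $\ell$ is
one of its cosets. The annulus $E\setminus\ell_0$ retracts onto $\ell$. On this
annulus $\F$ is therefore a unipotent local system, and it has a finite filtration
whose quotients are constant of rank one.

We divide $m^{-1}(\ell)=\{(z,z')\,:\,z+z'\in\ell\}$ into the closed set $Z_0$
where $z\in\ell_0$ and its open complement $Z_1$.
\begin{itemize}
\item On $Z_0$ we have $z'\in\ell$. Filtering the second factor, we see that
$\F\boxtimes\F$ is an iterated extension of copies of the pull-back of $\F$ by
$z$. The map $(z,z')\longmapsto(z,z+z')$ identifies $Z_0$ with
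$\ell_0\times\ell$, and $m$ with the second projection. So the sheaves $R^km_!$ of
this pull-back are constant on $\ell$.
\item On $Z_1$ we have $z\in E\setminus\ell_0$. Filtering the first factor, we see
that $\F\boxtimes\F$ is an iterated extension of copies of the pull-back of $\F$
by $z'$. The map $(z,z')\longmapsto(z',z+z')$ identifies $Z_1$ with
$(E\setminus\ell)\times\ell$, and $m$ with the second projection. Again the
sheaves $R^km_!$ of this pull-back are constant on $\ell$.
\end{itemize}
The class of unipotent local systems on $\ell$ is closed under kernels, cokernels
and extensions. The long exact sequences of the two filtrations and of the pair
$(Z_1,Z_0)$ therefore show that $R^km_!(\F\boxtimes\F)$ is unipotent along $\ell$
for every $k$. As $m$ is proper, $R^km_!=R^km_*$.
\end{proof}

We must make sure that $U*U$ has no trivial composition factors. For this we use
the decomposition theorem for semisimple coefficients, due to Sabbah \cite{Sa} and
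Mochizuki \cite{Mo}: the derived direct image of a semisimple perverse sheaf of
complex vector spaces, under a morphism of smooth complex projective varieties, is
a direct sum of shifts of simple perverse sheaves.

\begin{proposition}\label{prop-numerics}
Let $U$ be an irreducible local system on $E^\circ$ with $d(U)=d$ and $e(U)=e>0$.
Then $U*U$ is semisimple with no trivial summand, and
$$
d(U*U)=2de,\qquad e(U*U)\le e^2.
$$
\end{proposition}

\begin{proof}
The stalk of $R^km_*(\F\boxtimes\F)$ at $q\in E^\circ$ is
$H^k(E,\F\otimes r_q^*\F)$, where $r_q(z)=q-z$. The sheaf $\F\otimes r_q^*\F$ is
the direct image of the local system $U\otimes r_q^*U$ on $E\setminus\{0,q\}$. On
this surface, $r_q^*U$ and the dual of $U$ are both irreducible. They are not
isomorphic, as only the first has trivial monodromy around $0$. Hence
$U\otimes r_q^*U$ has no invariants or coinvariants, and the cohomology vanishes
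for $k\neq1$. The Euler characteristic is
$$
-2d^2+2d(d-e)=-2de,
$$
which gives the rank of $U*U$.

The complex $(\F\boxtimes\F)[2]$ is the intersection complex of the irreducible
local system $U\boxtimes U$, so it is a simple perverse sheaf. We have just seen
that its derived direct image restricts to $(U*U)[1]$ on $E^\circ$. A simple
perverse sheaf on $E$ that is locally constant on $E^\circ$ is either supported at
$0$ or of the form $j_*U'[1]$ with $U'$ irreducible. By the decomposition theorem,
$U*U$ is semisimple and $j_*(U*U)[-1]$ is a direct summand of
$Rm_*(\F\boxtimes\F)$. Consequently $H^k\bigl(E,j_*(U*U)\bigr)$ is a direct summand
of $H^{k+1}(E\times E,\F\boxtimes\F)$.

By \eqref{eq-cohomology} and the K\"unneth formula, the latter space is zero for
$k=0$ and has dimension $e^2$ for $k=1$. The case $k=0$ shows that $U*U$ has no
trivial summand. We can then apply \eqref{eq-cohomology} to $U*U$, and the case
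$k=1$ gives $e(U*U)\le e^2$.
\end{proof}

\subsection{Growth of the Zariski closure.}

\begin{lemma}\label{lem-growth}
Let $U$ be a non-trivial irreducible primitive-unipotent representation of $F_2$.
Let $G$ be the Zariski closure of its image, and let $\mathfrak h$ be a simple
ideal of the Lie algebra of $G$. Then $e(U)>0$ and
$$
\dim\mathfrak h\ge\frac{d(U)}{2e(U)}.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem-semisimple}, the group $G$ is connected and semisimple, so it
maps onto the adjoint group of $\mathfrak h$. The image of $F_2$ in this adjoint
group is Zariski dense, and hence non-abelian. Therefore the image $c\in G$ of
$[a,b]$ acts non-trivially on $\mathfrak h$. In particular $e(U)>0$. Choose
$\eta\in\mathfrak h$ such that
$$
\xi=c\eta c^{-1}-\eta=\bigl((c-I)\eta-\eta(c-I)\bigr)c^{-1}
$$
is non-zero. As an endomorphism of $U$, the element $\xi$ has rank at most
$2e(U)$. Its conjugates under $G$ span $\mathfrak h$. So $\mathfrak h$ has a basis
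of endomorphisms of rank at most $2e(U)$, and the subspace $\mathfrak hU$ has
dimension at most $2e(U)\dim\mathfrak h$. This subspace is non-zero and
$G$-invariant, so it is equal to $U$.
\end{proof}

\begin{theorem}\label{thm-large}
For every $k\ge1$ there is a simple complex algebraic group $G_k$ of dimension at
least $2^{k-1}$, and a homomorphism $F_2\longrightarrow G_k$ with Zariski dense
image under which every primitive element is unipotent.
\end{theorem}

\begin{proof}
We construct by induction non-trivial irreducible primitive-unipotent
representations $U_k$ with $e(U_k)/d(U_k)\le2^{-k}$. For $U_0$ we take the
representation of Theorem \ref{thm-main}. Suppose that $U_k$ has been constructed.
Then $e(U_k)>0$ by Lemma \ref{lem-growth}. By Propositions
\ref{prop-convolution} and \ref{prop-numerics}, the representation $U_k*U_k$ is a
non-zero direct sum of non-trivial irreducible primitive-unipotent
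representations, and
$$
\frac{e(U_k*U_k)}{d(U_k*U_k)}\le\frac{e(U_k)}{2d(U_k)}\le2^{-k-1}.
$$
Since $d$ and $e$ are additive, one of the summands satisfies the same inequality.
We call it $U_{k+1}$.

Now apply Lemma \ref{lem-growth} to $U_k$, and let $G_k$ be the adjoint group of
$\mathfrak h$. Its dimension is at least $2^{k-1}$. The Zariski closure of the
image of $U_k$ maps onto $G_k$, and a homomorphism of algebraic groups preserves
unipotent elements. The composite map $F_2\longrightarrow G_k$ has the required
properties.
\end{proof}

\end{document}
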